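\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Feynman-Kac Semigroups for L\'evy Driven Equations]{Intrinsic Ultracontractivity of Feynman-Kac Semigroups for L\'evy Driven Equations: a Topological Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_t)_{t\ge0}$ solve
$$dX_t=A(X_{t-})\,dZ_t$$
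in $\R^d$, where $Z$ is a symmetric pure jump L\'evy process and $A$ is a bounded Lipschitz matrix field with bounded inverse. Let $(T_t^V)_{t\ge0}$ be the Feynman-Kac semigroup with a confining potential $V$ of at most polynomial growth. We study the decay of its ground state $\phi_1$, and its intrinsic ultracontractivity in the form $T_t^V1\le C_t\phi_1$. When $Z$ has independent stable coordinates, the answer depends on the dimension for a topological reason. In the plane, $\phi_1$ lies between two negative powers of $1+|x|$, whatever $A$ is. If $d\ge3$, then for each $p\in[1,2]$ there is a smooth field of rotations $A$ such that
$$-\log\min_{|x|=R}\phi_1(x)\asymp\log^pR,\qquad R\to\infty,$$
and no faster order is possible. Consequently, for $V(x)=\log^\theta(2+|x|)$ the critical exponent for intrinsic ultracontractivity is always $\theta=1$ in the plane, while in higher dimensions the critical exponents fill the interval $[1,2]$. For exponential tails and for bounded jumps we obtain matching bounds for $\log\phi_1$, whose order does not depend on $A$ or $d$. On the logarithmic scale, this answers for these noises a question of Kulczycki, Ryznar and Sztonyk.
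\end{abstract}

\section{Introduction and Main Results}\label{section1}

\subsection{Setting and assumptions}
Let $d\ge2$, and let $(Z_t)_{t\ge0}$ be a pure jump L\'evy process on $\R^d$ with symmetric L\'evy measure $\nu$. By a \emph{frame} we mean a map $A:\R^d\to\R^{d\times d}$ such that, for some $\Lambda\ge1$ and all $x,y\in\R^d$,
\begin{equation}\label{frame}
\|A(x)\|\le\Lambda,\qquad \|A(x)^{-1}\|\le\Lambda,\qquad \|A(x)-A(y)\|\le\Lambda|x-y|.
\end{equation}
The equation
\begin{equation}\label{sde}
dX_t=A(X_{t-})\,dZ_t
\end{equation}
has a unique strong solution, which is a conservative Feller process, see \cite[Chapter V]{Pr}. By It\^o's formula, $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale for every $f\in C_b^2(\R^d)$, where
$$Lf(x)=\frac12\int\big(f(x+A(x)z)+f(x-A(x)z)-2f(x)\big)\,\nu(dz).$$
In general this process is not symmetric, and its jump measure is singular. The basic example is the \emph{cylindrical stable process}, whose coordinates are independent copies of a symmetric stable process on $\R$. The solution of \eqref{sde} then jumps from $x$ only along the columns of $A(x)$, see \cite{BC}.

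Given a potential $V\ge0$, put
$$W_t=\exp\Big(-\int_0^tV(X_s)\,ds\Big),\qquad T_t^Vf(x)=\Ee^x\big(W_tf(X_t)\big).$$
We make two standing assumptions.
\begin{itemize}
\item[{\bf (A1)}] \emph{$V$ is continuous, $V(x)\to\infty$ as $|x|\to\infty$, and $V(x)\le C(1+|x|)^C$ for some $C>0$.}
\item[{\bf (A2)}] \emph{There are $\lambda_1\ge0$ and a continuous function $\phi_1$ with $0<\phi_1\le1$ such that $T_t^V\phi_1=e^{-\lambda_1t}\phi_1$ for all $t>0$.}
\end{itemize}
We call $\phi_1$ the ground state. By \cite[Theorem 1.1]{KRS}, {\bf (A2)} follows from {\bf (A1)}, and $\phi_1$ is unique up to a factor, in the following situation. The coordinates of $Z$ are independent and identically distributed. Their L\'evy density $n(u)$ is non-increasing on $(0,\infty)$; near $0$ it is $C^1$, with $n'<0$ and $-n'(u)/u$ decreasing. Their exponent satisfies a global lower scaling condition and an upper scaling condition at infinity, with indices in $(0,2)$. This covers the cylindrical stable process, and also the densities
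\begin{equation}\label{light}
n(u)=|u|^{-1-\alpha}\mathbf 1_{\{|u|\le1\}}+e^{-|u|^\gamma}\mathbf 1_{\{|u|>1\}},\qquad \alpha\in(0,2),\ \gamma\in(0,\infty].
\end{equation}
For these noises our results therefore hold without assuming {\bf (A2)}.

Next we describe the L\'evy measures to be considered. Below, $v_1,\dots,v_d$ are linearly independent unit vectors. Polynomial tails are described as follows.
\begin{itemize}
\item[{\bf (A3)}] \emph{There are $\alpha,m,c,C>0$ and $v_1,\dots,v_d$ such that, for all $R\ge1$, $u\in\R$, $\delta\in(0,1]$ and $1\le i\le d$,}
$$\nu(\{|z|>R\})\le CR^{-\alpha},\qquad \nu\big(B(uv_i,\delta)\big)\ge c\Big(\frac{\delta}{1+|u|}\Big)^m.$$
\end{itemize}
For our examples we also need the long jumps to stay away from some hyperplane.
\begin{itemize}
\item[{\bf (A4)}] \emph{There are a unit vector $\xi_0$ and $\varepsilon\in(0,1]$ such that $|\la z,\xi_0\ra|\ge\varepsilon|z|$ for $\nu$-almost every $z$ with $|z|>1$.}
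\end{itemize}
The following statement is proved in the Appendix.

\begin{proposition}\label{p1-1}
A symmetric stable L\'evy measure which is not carried by a hyperplane satisfies {\bf (A3)}. If its spectral measure has finite support, then it also satisfies {\bf (A4)}.
\end{proposition}

Both assumptions hold as well under the global scaling hypothesis (Z1) of \cite{KRS}, because of the bounds \cite[(2.6) and (2.7)]{KRS}. Lighter tails are covered by the last assumption, in which $\gamma\in(0,\infty]$.
\begin{itemize}
\item[{\bf (A5)}] \emph{If $\gamma<\infty$, there are $c,C>0$ and $v_1,\dots,v_d$ such that
$$\int_{\{|z|>1\}}e^{c|z|^\gamma}\,\nu(dz)<\infty,\qquad \inf_{u\in\R}e^{C|u|^\gamma}\nu\big(B(uv_i,\delta)\big)>0$$
for all $i$ and $\delta>0$. If $\gamma=\infty$, then $\nu$ has bounded support, and $\inf_{|u|\le1}\nu(B(uv_i,\delta))>0$ for all $i$ and $\delta>0$.}
\end{itemize}
It is satisfied when the coordinates of $Z$ are independent with L\'evy density \eqref{light}.

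\subsection{Main results}
For a symmetric semigroup with a bounded kernel $p^V$, Davies and Simon \cite{DS} defined intrinsic ultracontractivity by the bound $p^V(t,x,y)\le C_t\phi_1(x)\phi_1(y)$. In that setting it is equivalent to
\begin{equation}\label{iu}
\sup_{x\in\R^d}\frac{T_t^V1(x)}{\phi_1(x)}<\infty\qquad\text{for every }t>0,
\end{equation}
a property named ground state domination in \cite{KL}. Condition \eqref{iu} needs neither a density nor an adjoint semigroup. \emph{In this paper, intrinsic ultracontractivity always means \eqref{iu}.}

The theory for jump processes began with L\'evy processes \cite{KS,KK,KL}. For the fractional Laplacian and a regular potential, the ground state is comparable to $|x|^{-d-\alpha}/V(x)$ at infinity, and intrinsic ultracontractivity holds exactly when $V(x)/\log|x|\to\infty$, see \cite{KK}. The cylindrical stable process in the plane was treated in \cite{KSz}. Chen and Wang \cite{CW} removed the homogeneity in space. For symmetric Dirichlet forms with kernels as in \eqref{light} and $\gamma>1$, they showed that $V(x)=|x|^\theta$ gives intrinsic ultracontractivity exactly when $\theta>1$, and that $-\log\phi_1$ then has order $|x|\log^{1-1/\gamma}|x|$. In these examples the position of the process changes the intensity of the jumps, but not their directions.

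Position dependent directions were taken up recently by Kulczycki, Ryznar and Sztonyk \cite{KRS}. For \eqref{sde} with cylindrical $\alpha$-stable noise and a regular radial potential of polynomial growth, their Theorems 1.3 and 1.5 give
\begin{equation}\label{krs}
c\exp\big(-C\log^2(2+|x|)\big)\le\phi_1(x)\le\frac{C}{(1+V(x))(1+|x|)^{1+\alpha}}.
\end{equation}
For lighter tails they have the same upper bound, and a lower bound of the form $\exp(-C|x|\log|x|)$. They leave open to what extent these bounds can be sharpened. The gap is too wide to locate the threshold for intrinsic ultracontractivity. The present paper contributes the following.
\begin{itemize}
\item[(i)] In the plane, the lower bound in \eqref{krs} can always be replaced by a power.
\item[(ii)] In every dimension $d\ge3$ the lower bound in \eqref{krs} is attained, and so is each intermediate order $\exp(-\log^p|x|)$.
\item[(iii)] For exponential tails and bounded jumps, the order of $\log\phi_1$ is the same for all frames.
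\item[(iv)] In each case we find the critical exponent for intrinsic ultracontractivity.
\end{itemize}

\subsubsection{{\bf The case of polynomial tails.}}
Let $\Pi$ be the plane spanned by the first two coordinate vectors.

\begin{theorem}\label{thm1}
Suppose that {\bf (A1)}, {\bf (A2)} and {\bf (A3)} hold.
\begin{enumerate}
\item For every frame there are $c,C,N>0$ such that, for all $x\in\R^d$ and $R>0$,
$$c\,e^{-C\log^2(2+|x|)}\le\phi_1(x)\le C(1+|x|)^{-\alpha},\qquad \max_{|x|=R}\phi_1(x)\ge c(1+R)^{-N}.$$
\item If $d=2$, then for every frame there are $c,N>0$ such that
$$\phi_1(x)\ge c(1+|x|)^{-N},\qquad x\in\R^2.$$
\item Let $d\ge3$ and assume {\bf (A4)}. For each $p\in(1,2]$ there is a smooth frame $A_p:\R^d\to SO(d)$, independent of $V$ and with bounded derivatives of all orders, for which
\begin{align*}
\phi_1(x)&\ge c\,e^{-C\log^p(2+|x|)},\qquad x\in\R^d,\\
\phi_1(x)&\le C\,e^{-c\log^p(2+|x|)},\qquad x\in\Pi.
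\end{align*}
\end{enumerate}
\end{theorem}

For the next result, write $V^*(x)=\sup_{B(x,1)}V$. Let $V_0$ be a positive non-decreasing function with $V(x)\ge V_0(|x|)$ for large $|x|$.

\begin{theorem}\label{thm2}
Suppose that {\bf (A1)}, {\bf (A2)} and {\bf (A3)} hold. Put $p=1$ if $d=2$, and $p=2$ if $d\ge3$. For the frame $A_p$ of Theorem \ref{thm1}, let $p$ be its index instead.
\begin{enumerate}
\item The semigroup $(T_t^V)_{t\ge0}$ is intrinsically ultracontractive if
$$\int_2^\infty\frac{\log^{p-1}r}{rV_0(r)}\,dr<\infty.$$
\item If it is intrinsically ultracontractive, then $V^*(x)/\log|x|\to\infty$ as $|x|\to\infty$. For $A=A_p$, moreover, $V^*(x)/\log^p|x|\to\infty$ as $|x|\to\infty$ in $\Pi$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex1}\it
Let $Z$ be the cylindrical stable process, and $V(x)=\log^\theta(2+|x|)$ with $\theta>0$.
\begin{enumerate}
\item If $d=2$, then for every frame the semigroup is intrinsically ultracontractive if and only if $\theta>1$.
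\item If $d\ge3$, it is intrinsically ultracontractive for every frame when $\theta>2$, and for no frame when $\theta\le1$. For each $p\in[1,2]$ there is a smooth frame with values in $SO(d)$ for which it is intrinsically ultracontractive if and only if $\theta>p$.
\end{enumerate}
\end{example}

The dichotomy is already present without a potential. Let $\sigma_F$ be the first entrance time of $X$ into a set $F$.

\begin{theorem}\label{thm3}
Suppose that {\bf (A3)} holds. If $d=2$, then for every frame there are $c,N>0$ such that
$$\Pp^x\big(\sigma_{B(y,1)}\le1\big)\ge c(1+|x-y|)^{-N},\qquad x,y\in\R^2.$$
If $d\ge3$, {\bf (A4)} holds and $A=A_p$, then
$$\Pp^x\big(\sigma_{B(0,1)}\le1\big)\le Ce^{-c\log^p(2+|x|)},\qquad x\in\Pi.$$
\end{theorem}

\begin{remark}
(1) Here is the reason for the dichotomy. One long jump reduces the distance to a target by a fixed factor, at a polynomial cost. About $\log|x|$ such jumps reach the origin, and this gives the lower bound in \eqref{krs}. In the plane there is a shortcut. A continuous frame has winding number zero along a loop around the origin, so at some point of the loop a jump direction points exactly at the origin. When $d\ge3$, a frame may turn around an axis so that no jump aims at the axis, and still extend smoothly across it. This is possible because $\pi_1(SO(d))=\mathbb Z_2$ for $d\ge3$, whereas $\pi_1(SO(2))=\mathbb Z$.

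(2) For cylindrical stable noise and diagonal $A$, the transition density is comparable to that of the noise \cite{KR}. The same holds for symmetric kernels comparable to the cylindrical one \cite{KKK}. Theorem \ref{thm3} shows that for smooth orthogonal frames and $d\ge3$ there is in general no polynomial lower bound at all.

(3) Two finer questions are not settled here. The two conditions in Theorem \ref{thm2} give the same critical exponent, but they do not meet at the endpoint; for instance, we do not decide the case $V=\log|x|\log\log|x|$ in the plane. Also, we have not optimized the powers in Theorem \ref{thm1}. Under the hypotheses of \cite{KRS}, the upper bound in \eqref{krs} has a better power than ours.
\end{remark}

\subsubsection{{\bf The case of exponential tails or bounded jumps.}}
With the convention $1/\infty=0$, let
$$\rho_\gamma(r)=\begin{cases}r^\gamma,&0<\gamma\le1,\\ r\log^{1-1/\gamma}(e+r),&1<\gamma\le\infty.\end{cases}$$

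\begin{theorem}\label{thm4}
Suppose that {\bf (A1)}, {\bf (A2)} and {\bf (A5)} hold, and that $V(x)\asymp|x|^\theta$ for large $|x|$, where $\theta>0$. Then for every $d\ge2$ and every frame,
$$c\,e^{-C\rho_\gamma(|x|)}\le\phi_1(x)\le C\,e^{-c\rho_\gamma(|x|)},\qquad x\in\R^d.$$
The semigroup is intrinsically ultracontractive if and only if $\theta>\min(\gamma,1)$.
\end{theorem}

Thus the conclusions of \cite[Example 1.4]{CW} survive the loss of symmetry and of a jump density.

Section \ref{section2} contains criteria for \eqref{iu} which are valid for general Markov processes. In Section \ref{section3} we reduce lower bounds for $\phi_1$ to a question about polygons, answer it in the plane, and construct the frames $A_p$. The results stated above are proved in Section \ref{section4}, except for Proposition \ref{p1-1}.

\medskip
\noindent{\bf Notation}\ \ We write $B(x,r)$ for an open ball, $\tau_B$ for the first exit time from $B$, and $e_1,\dots,e_d$ for the coordinate vectors. We put $\la x\ra=(1+|x|^2)^{1/2}$ and
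$$\ell(x)=-\log\phi_1(x)\ge0.$$
The relation $f\asymp g$ means that $f/g$ lies between two positive constants. The constants $c,C>0$ may change at each occurrence. They never depend on the points or radii under consideration.

\section{Intrinsic Ultracontractivity for General Markov Processes}\label{section2}
In this section $(X_t)_{t\ge0}$ is any strong Markov process on $\R^d$ with c\`adl\`ag paths and infinite lifetime. The potential $V\ge0$ is Borel and locally bounded, and {\bf (A2)} holds. Then $e^{\lambda_1t}W_t\phi_1(X_t)$ is a right continuous martingale, and $W_t\phi_1(X_t)$ is a supermartingale. Define
$$\Phi(s)=\inf\{V(x):\ \ell(x)>s\},\qquad\inf\emptyset=\infty.$$

\begin{theorem}\label{t2-1}
\begin{enumerate}
\item If $\int_{s_0}^\infty ds/\Phi(s)<\infty$ for some $s_0>0$, then \eqref{iu} holds.
\item Suppose that $\inf_x\Pp^x(\tau_{B(x,1)}>t_0)>0$ for some $t_0>0$. If \eqref{iu} holds, then $V^*(x)/\ell(x)\to\infty$ as $\ell(x)\to\infty$.
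\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $\ell$ is unbounded. For large integers $k$, set
$$F_k=\{\ell\le2^k\},\qquad t_k=\frac{3\cdot2^k}{\Phi(2^k)},\qquad u_k(t)=\sup_{x\in F_k}\frac{T_t^V1(x)}{\phi_1(x)}.$$
The sets $F_k$ are closed, and $\sum_kt_k<\infty$ because $\Phi$ is non-decreasing. Let $x\in F_{k+1}$ and $\sigma=\sigma_{F_k}$. On $\{\sigma>t_k\}$ we have
$$W_{t+t_k}\le e^{-3\cdot2^k}\le e^{-2^k}\phi_1(x).$$
On $\{\sigma\le t_k\}$ we have $W_{t+t_k}\le W_{\sigma+t}$. The strong Markov property and optional stopping give
\begin{align*}
T^V_{t+t_k}1(x)&\le e^{-2^k}\phi_1(x)+u_k(t)\,\Ee^x\big(W_\sigma\phi_1(X_\sigma);\,\sigma\le t_k\big)\\
&\le\big(e^{-2^k}+u_k(t)\big)\phi_1(x).
\end{align*}
Hence $u_{k+1}(t+t_k)\le u_k(t)+e^{-2^k}$. Also $u_k(0)\le e^{2^k}$, and $T_t^V1$ is non-increasing in $t$. By iteration,
$$T_t^V1\le\big(e^{2^k}+1\big)\phi_1\ \text{ on }\R^d\qquad\text{whenever }t\ge\sum_{j\ge k}t_j.$$
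The last sum tends to $0$ as $k\to\infty$, so \eqref{iu} follows.

(2) For $t\le t_0$ we have
$$c\,e^{-tV^*(x)}\le\Ee^x\big(W_t;\,\tau_{B(x,1)}>t\big)\le T_t^V1(x)\le C_te^{-\ell(x)}.$$
Thus $\liminf V^*/\ell\ge1/t$ as $\ell\to\infty$. Now let $t\to0$.
\end{proof}

\begin{remark}
The integral in (1) plays the role of the integral test for super Poincar\'e inequalities in \cite{Wang00} and \cite[Theorem 2.1]{CW}, which requires symmetry. Combined with the ground state bound \cite[Proposition 3.4]{CW}, it gives back the sufficient condition of \cite[Theorem 1.3]{CW}. Iterations over exit times of this kind, and the argument for (2), go back to \cite{KS,KK}.
\end{remark}

Upper bounds will come from supersolutions, as in \cite[Proposition 2.3]{CW}. Here we must do without intrinsic ultracontractivity as a hypothesis.

\begin{proposition}\label{p2-2}
Assume that $V(x)\to\infty$ as $|x|\to\infty$. Let $\psi>0$ be bounded and continuous, and let $L\psi$ be a bounded function such that $\psi(X_t)-\int_0^tL\psi(X_s)\,ds$ is a martingale under every $\Pp^x$. If $L\psi\le\frac12V\psi$ outside a compact set, then $\phi_1\le C\psi$.
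\end{proposition}

\begin{proof}
Choose a closed ball $F$ outside which $L\psi\le(V-\lambda_1)\psi$ and $V\ge\lambda_1+1$. Let $\sigma=\sigma_F$ and $N_t=e^{\lambda_1t}W_t$. By the product rule, $N_{t\wedge\sigma}\psi(X_{t\wedge\sigma})$ is a supermartingale. Therefore
\begin{align*}
\phi_1(x)&=\Ee^x\big(N_\sigma\phi_1(X_\sigma);\,\sigma\le t\big)+\Ee^x\big(N_t\phi_1(X_t);\,\sigma>t\big)\\
&\le\psi(x)\max_F(\phi_1/\psi)+e^{-t}.
\end{align*}
It remains to let $t\to\infty$.
\end{proof}

\section{Ground States for L\'evy Driven Equations}\label{section3}
We return to equation \eqref{sde}. With $v_1,\dots,v_d$ as in {\bf (A3)} or {\bf (A5)}, put $a_i(x)=A(x)v_i$. A sequence $x_0,\dots,x_n$ is an \emph{admissible polygon with $n$ sides} if
$$x_k=x_{k-1}+u_k\,a_{i_k}(x_{k-1}),\qquad 1\le k\le n,$$
for some $u_k\in\R$ and $i_k\in\{1,\dots,d\}$. The direction of each side is thus read at its initial point.

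Since $\la a_i(x),\xi\ra=\la v_i,A(x)^T\xi\ra$, condition \eqref{frame} yields $\varepsilon_0\in(0,1)$ such that
\begin{equation}\label{angle}
\max_i\frac{|\la a_i(x),\xi\ra|}{|a_i(x)|}\ge\varepsilon_0|\xi|,\qquad x,\xi\in\R^d.
\end{equation}
Let $\kappa=(1-\varepsilon_0^2)^{1/2}$. Given $x$ and a target $y$, choose the best index $i$ in \eqref{angle} for $\xi=y-x$. Let $x'$ be the orthogonal projection of $y$ onto the line $x+\R a_i(x)$. We call $x\to x'$ a \emph{greedy step} towards $y$. It is admissible, and
\begin{equation}\label{greedy}
|x'-y|\le\kappa|x-y|,\qquad [x,x']\subset\overline{B(y,|x-y|)}.
\end{equation}

\subsection{Lower bound estimate along admissible polygons}
Chains of jumps were used to bound ground states from below in \cite{KS,CW,KRS}. We need a version which keeps track of the precision, since an error in the starting point is magnified by the length of the jump.

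First, let $f\in C_b^2(\R^d)$ satisfy $0\le f\le1$, $f(0)=0$, and $f=1$ outside $B(0,1)$. For $\delta\le1$, the function $f((\cdot-x)/\delta)$ has $|Lf|\le C\delta^{-2}$. Optional stopping gives
\begin{equation}\label{exit}
\Pp^x\big(\tau_{B(x,\delta)}\le t\big)\le Ct\delta^{-2},\qquad x\in\R^d,\ t>0,\ \delta\in(0,1].
\end{equation}
In the next two lemmas, $U\ge0$ is a continuous function. The function $h\ge0$ is bounded and continuous, and $\exp(-\int_0^tU(X_s)\,ds)\,h(X_t)$ is a supermartingale under every $\Pp^x$. The main example is $(U,h)=(V,\phi_1)$. The constants do not depend on $U$ or $h$.

\begin{lemma}\label{l3-1}
Let $y,z\in\R^d$ and $\delta\in(0,1]$. Put $y'=y+A(y)z$ and $K=4\Lambda^2$. Then
$$\inf_{B(y,\delta)}h\ge\frac{c\,\delta^2\min\{1,\nu(B(z,\delta))\}}{1+\sup_{B(y,2)}U}\ \inf_{B(y',K(1+|z|)\delta)}h.$$
\end{lemma}

\begin{proof}
If $|z|<3\Lambda\delta$, then $B(y,\delta)\subset B(y',K\delta)$ and the claim is clear. So let $|z|\ge3\Lambda\delta$, $x\in B(y,\delta)$ and $\tau=\tau_{B(x,\delta)}$. For $w\in\overline{B(x,\delta)}$ and $\zeta\in B(z,\delta)$, \eqref{frame} gives $|A(w)\zeta|\ge2\delta$ and
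$$|w+A(w)\zeta-y'|\le2\delta+\Lambda\delta+2\Lambda\delta|z|<K(1+|z|)\delta.$$
Hence a jump of $Z$ in $B(z,\delta)$ at a time $s\le\tau$ can only occur at $s=\tau$, and it takes $X$ into $B(y',K(1+|z|)\delta)$. The jumps of $Z$ in $B(z,\delta)$ form a Poisson process, so the probability of such a jump by time $\tau\wedge t$ equals $\nu(B(z,\delta))\,\Ee^x(\tau\wedge t)$. With $U^*=\sup_{B(y,2)}U$, optional stopping at $\tau\wedge t$ yields
$$h(x)\ge e^{-tU^*}\,\nu(B(z,\delta))\,\Ee^x(\tau\wedge t)\inf_{B(y',K(1+|z|)\delta)}h.$$
Take $t=c\delta^2/(1+U^*)$, with $c\le1$ so small that \eqref{exit} gives $\Ee^x(\tau\wedge t)\ge t/2$.
\end{proof}

\begin{lemma}\label{l3-2}
Assume {\bf (A3)}. Let $x_0,\dots,x_n$ be an admissible polygon in a ball of radius $R\ge2$. Let $U^*$ be the supremum of $U$ on the concentric ball of radius $R+2$. Then
$$h(x_0)\ge\big(R(1+U^*)\big)^{-Cn^2}\inf_{B(x_n,1/R)}h,$$
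where $C$ does not depend on $n$. In particular, under {\bf (A1)} and {\bf (A2)}, if the polygon lies in $B(0,R)$, then
\begin{equation}\label{poly}
\ell(x_0)\le Cn^2\log R+\sup_{B(x_n,1/R)}\ell.
\end{equation}
\end{lemma}

\begin{proof}
We have $|u_k|\le2\Lambda R$. Put $\delta_k=R^{-1}(3K\Lambda R)^{k-n}$, so that $K(1+|u_k|)\delta_{k-1}\le\delta_k$. Apply Lemma \ref{l3-1} with $y=x_{k-1}$, $z=u_kv_{i_k}$ and $\delta=\delta_{k-1}$. By {\bf (A3)},
$$\inf_{B(x_{k-1},\delta_{k-1})}h\ge\frac{c\,\delta_{k-1}^{m+2}}{(1+|u_k|)^m(1+U^*)}\inf_{B(x_k,\delta_k)}h.$$
The factor on the right is at least $(R(1+U^*))^{-Cn}$. Multiplying these $n$ inequalities proves the first claim. The second follows because $V$ grows at most polynomially.
\end{proof}

\begin{lemma}\label{l3-3}
Assume {\bf (A1)}, {\bf (A2)} and {\bf (A3)}. If $R$ is large enough, $|y|\le R$ and $k\ge1$, then
$$\sup_{|x|\le R}\ell(x)\le Ck\log R+\sup\Big\{\ell(x):\ |x-y|\le2R\kappa^k+\frac1{(1-\kappa)R}\Big\}.$$
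\end{lemma}

\begin{proof}
Let $M(s)=\sup_{|x-y|\le s}\ell(x)$. Apply \eqref{poly} to a single greedy step towards $y$, inside $B(0,4R)$. This gives $M(s)\le C\log R+M(\kappa s+1/R)$ for $s\le2R$. Iterate $k$ times, starting from $s=2R$. For large $R$, all the radii remain at most $2R$.
\end{proof}

\subsection{Admissible polygons in the plane}
Greedy steps only approach a target. In the plane the target can be hit exactly, with a number of sides that does not depend on its distance.

\begin{proposition}\label{p3-4}
Let $d=2$. There is an integer $n_0$, depending only on $\kappa$, with the following property. Any point $x$ can be joined to any other point $y$ by an admissible polygon which has at most $n_0$ sides and lies in $B(y,3|x-y|)$.
\end{proposition}

\begin{proof}
We may take $y=0$, and we identify $\R^2$ with $\mathbb C$.

(i) \emph{Following a fixed curve.} Let $w:[0,3]\to\mathbb C$ be affine on $[0,1]$, $[1,2]$ and $[2,3]$, with
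$$w(0)=0,\quad w(1)=2i,\quad w(2)=1+(2\pi+1)i,\quad w(3)=-1+(2\pi+1)i.$$
The curve $\Gamma(s)=xe^{w(s)}$ starts at $x$ and satisfies $|x|/e\le|\Gamma|\le e|x|$. Put $b=|x|/100$. There is an absolute integer $M$ such that $|\Gamma(s)-\Gamma(s')|\le b$ whenever $|s-s'|\le1/M$. Choose $k$ with $\kappa^k\le1/2$.

Starting from $x$, make $k$ greedy steps towards $\Gamma(1/M)$, then $k$ greedy steps towards $\Gamma(2/M)$, and so on up to $\Gamma(3)$. By \eqref{greedy} and induction, the $j$-th group of steps stays within $2b$ of $\Gamma(j/M)$ and ends within $b$ of it. Parametrize this group continuously by $[(j-1)/M,j/M]$. We obtain a curve $\eta$ which traces an admissible polygon with $3Mk$ sides and satisfies $|\eta-\Gamma|\le3b$. In particular, $|\eta|<3|x|$ and $|\eta/\Gamma-1|<1/10$. Using the principal logarithm of $\eta/\Gamma$, we can write
$$\eta(s)=xe^{\omega(s)},\qquad\omega\text{ continuous},\qquad|\omega-w|\le1/4.$$

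(ii) \emph{The polygon contains a loop around the origin.} For $(s,s')\in[0,1]\times[2,3]$,
$$w(s)-w(s')+2\pi i=(2s'-5)+(2s-1)i.$$
Replacing $w$ by $\omega$ changes this expression by at most $1/2$. So the real part of $\omega(s)-\omega(s')+2\pi i$ is negative for $s'=2$ and positive for $s'=3$. Its imaginary part is negative for $s=0$ and positive for $s=1$. By the Poincar\'e--Miranda theorem, a continuous map with these boundary signs has a zero. Hence there are $s<s'$ with
$$\omega(s')=\omega(s)+2\pi i,\qquad\text{and so}\qquad\eta(s')=\eta(s).$$

(iii) \emph{Aiming at the origin.} The vector field $a_1$ is continuous and does not vanish on the simply connected set $\R^2$. It therefore has a continuous argument $\vartheta:\R^2\to\R$. The continuous function
$$t\mapsto\arg x+\operatorname{Im}\omega(t)-\vartheta(\eta(t))$$
increases by $2\pi$ between $s$ and $s'$. At some $t$ its value belongs to $\pi\mathbb Z$, which means that $a_1(\eta(t))$ is parallel to $\eta(t)$. Stop the polygon at $\eta(t)$. This only shortens its last side, so it remains admissible. One more side, in the direction $\pm a_1(\eta(t))$, ends at $0$. Thus $n_0=3Mk+1$ works.
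\end{proof}

\begin{remark}
Continuity of $A$ on the whole plane is essential. Rotate the polar frame by $\pi/4$. The result is orthonormal and smooth away from $0$, and every admissible step from $x\ne0$ ends at distance at least $|x|/\sqrt2$ from the origin.
\end{remark}

\subsection{Trapping frames in dimension three and higher}
Let $d\ge3$ and $p\in(1,2]$, and assume {\bf (A3)} and {\bf (A4)}. Let $(r(x),\varphi(x))$ be the polar coordinates of $(x_1,x_2)$. Let $O(\varphi)$ be the rotation by $\varphi$ in $\Pi$, and put $e_\varphi=O(\varphi)e_2$. Define
$$g(x)=\log\la r(x)\ra,\qquad G(x)=1+\log\la x\ra,\qquad D=g-G+G^{p-1}.$$
Since $G\ge1$, we have $D\le g$. The derivatives of order $k\ge1$ of $g$ and $D$ are bounded by $C_k\la r(x)\ra^{-k}$.

The group $SO(d)$ is connected and acts transitively on the unit sphere. So there are smooth paths $S,Q:\R\to SO(d)$, constant on $(-\infty,1]$ and on $[2,\infty)$, such that
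$$S(1)=I,\qquad S(2)e_3=e_2,\qquad Q(1)v_1=e_3,\qquad Q(2)\xi_0=e_2.$$
For $r(x)>0$ we set
\begin{equation}\label{Ap}
A_p(x)=O(\varphi)\,S(D)\,O(-\varphi)\,S(D)^{-1}\,Q(D),
\end{equation}
and $A_p(x)=Q(1)$ for $r(x)=0$. The commutator in \eqref{Ap} is the classical contraction of a double turn in $SO(3)$, known as Dirac's belt trick.

On $\{D\le1\}$ the commutator is trivial, and this set contains $\{r\le2\}$. Hence $A_p$ is smooth, with bounded derivatives of all orders. Since $O(-\varphi)$ fixes $e_3$, we have
\begin{equation}\label{two}
A_p=Q(1)\ \text{ on }\{D\le1\},\qquad A_p\,\xi_0=e_\varphi\ \text{ on }\{D\ge2\}.
\end{equation}

To construct supersolutions, we note that Taylor's formula gives, for positive $\psi\in C_b^2(\R^d)$ and any frame,
\begin{equation}\label{Lpsi}
L\psi(x)\le C\sup_{B(x,\Lambda)}|\nabla^2\psi|+\int_{\{|z|>1\}}\psi(x+A(x)z)\,\nu(dz).
\end{equation}
If $\log\psi$ has bounded first and second derivatives, then the first term is at most $C\psi(x)$.

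\begin{proposition}\label{p3-6}
For $A=A_p$ there is $\psi\in C_b^2(\R^d)$ with $0<\psi\le1$ such that $\psi=1$ on $B(0,2)$, $L\psi\le C\psi$ on $\R^d$, and
$$\psi(x)\le Ce^{-c\log^p(2+|x|)},\qquad x\in\Pi.$$
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,2]$, $0\le\chi'\le1$, and $\chi(s)=s-3$ for $s\ge4$. For $b\in(0,1]$ to be chosen, let
$$F=b\,g\,\chi(D),\qquad\psi=e^{-F}.$$
Then $\psi=1$ on $\{D\le2\}$. As $0\le\chi(D)\le g$, we have $|\nabla F|\le Cg/\la r\ra$, and $\nabla^2F$ is bounded. On $\Pi$ we have $G=1+g$, so $\chi(D)\ge g^{p-1}-4$. This gives the stated decay.

By \eqref{Lpsi}, it remains to show that
\begin{equation}\label{goal}
\int_{\{|z|>1\}}\psi(x+A_p(x)z)\,\nu(dz)\le C\psi(x).
\end{equation}
This is clear if $D(x)\le2$ or $r(x)\le4$, because $\psi(x)$ is then bounded below. So let $D(x)>2$ and $r=r(x)>4$. Put $y=x+A_p(x)z$, so that $|y-x|=|z|$.

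Suppose first that $|z|\le\sqrt r$. Then $|\nabla F|\le Cr^{-1}\log r$ on the segment $[x,y]$, and hence $\psi(y)\le C\psi(x)$.

Now let $|z|>\sqrt r$. The vector $e_\varphi$ at $x$ lies in $\Pi$ and is orthogonal to $x$. By \eqref{two}, the orthogonality of $A_p(x)$ and {\bf (A4)}, for $\nu$-almost every such $z$,
$$r(y)\ge|\la y,e_\varphi\ra|=|\la A_p(x)z,A_p(x)\xi_0\ra|=|\la z,\xi_0\ra|\ge\varepsilon|z|.$$
We also have $r(y)\ge r-|z|$ and $\la x\ra-|z|\le\la y\ra\le\la x\ra+|z|$. These inequalities imply
$$\la r(y)\ra\ge\frac\varepsilon6\big(\la r\ra+|z|\big),\qquad\la y\ra\ge\frac\varepsilon2\la x\ra,\qquad\frac{\la y\ra}{\la r(y)\ra}\le\frac6\varepsilon\,\frac{\la x\ra}{\la r\ra}.$$
In other words, none of the three functions $g$, $G$ and $g-G$ drops by more than $\log(6/\varepsilon)$ in this jump. The function $s\mapsto s^{p-1}$ is increasing and $1$-Lipschitz on $[1,\infty)$. Hence neither $g$ nor $\chi(D)$ drops by more than $C_0=2\log(6/\varepsilon)$. For $s,t\ge0$ we have $(s-C_0)^+(t-C_0)^+\ge st-C_0(s+t)$, and therefore
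$$F(y)\ge F(x)-2C_0b\,g(x),\qquad\text{that is,}\qquad\psi(y)\le\la r\ra^{2C_0b}\psi(x).$$
By {\bf (A3)}, these jumps have total mass at most $Cr^{-\alpha/2}$. Thus \eqref{goal} holds as soon as $2C_0b\le\alpha/2$.
\end{proof}

\begin{proposition}\label{p3-7}
Let $A=A_p$, and assume {\bf (A1)} and {\bf (A2)}. Then $\ell(x)\le C\log^p(2+|x|)$ for all $x\in\R^d$.
\end{proposition}

\begin{proof}
Let $R$ be large, and put
$$y=Re_3,\qquad\varrho=R\exp(-\log^{p-1}R)\in[1,R/e].$$
On $B(y,\varrho)$ we have $G\ge\log R$. Since $s-s^{p-1}$ is non-decreasing on $[1,\infty)$, this gives $G-G^{p-1}\ge\log\varrho$. On the same ball, $g\le\log(\sqrt2\varrho)$. Hence $D\le1$ there, and the frame equals $Q(1)$.

The vectors $Q(1)v_i$ form a basis. So there is $c_1\in(0,1)$, independent of $R$, such that every point of $B(y,c_1\varrho)$ is joined to $y$ by an admissible polygon with $d$ sides inside $B(y,\varrho)$. As $a_1(y)=e_3$, one more side leads from $y$ to $0$. By \eqref{poly}, $\ell\le C\log R$ on $B(y,c_1\varrho)$.

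For large $R$ we can choose $k\le C\log^{p-1}R$ such that
$$2R\kappa^k+\frac1{(1-\kappa)R}<c_1\varrho.$$
Lemma \ref{l3-3} now gives $\sup_{|x|\le R}\ell(x)\le C\log^pR$.
\end{proof}

\section{Proofs of Theorems and Examples}\label{section4}
We use throughout that $\ell$ is bounded on compact sets.

\begin{proof}[Proof of Theorem $\ref{thm1}$]
(1) Apply Lemma \ref{l3-3} with $y=0$ and with $k$ of order $\log R$. It gives $\ell(x)\le C\log^2(2+|x|)$. This is the greedy argument behind \cite[Theorem 1.5]{KRS}.

For the upper bound, take $\psi(x)=\la x\ra^{-\alpha}$ in \eqref{Lpsi}. If $|z|\le\la x\ra/(2\Lambda)$, then $\psi(x+A(x)z)\le2^\alpha\psi(x)$. The other jumps with $|z|>1$ have mass at most $C\la x\ra^{-\alpha}$, and $\psi\le1$. So $L\psi\le C\psi$, and Proposition \ref{p2-2} gives $\phi_1\le C\psi$.

By Brouwer's theorem, the map $x\mapsto Ra_1(x)/|a_1(x)|$ has a fixed point in $\overline{B(0,R)}$. This point lies on the sphere $|x|=R$, and a single admissible side joins it to $0$. By \eqref{poly}, $\ell\le C\log(2+R)$ at this point.

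(2) By Proposition \ref{p3-4}, every $x\ne0$ is joined to $0$ by an admissible polygon in $B(0,3|x|+2)$ with at most $n_0$ sides. Hence \eqref{poly} gives $\ell(x)\le C\log(2+|x|)$.

(3) The lower bound is Proposition \ref{p3-7}. The upper bound follows from Propositions \ref{p3-6} and \ref{p2-2}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm2}$]
(1) In each case Theorem \ref{thm1} gives $\ell(x)\le C\log^p(2+|x|)$. So, for large $s$,
$$\Phi(s)\ge V_0(r),\qquad\text{where }r=\tfrac12\exp\big((s/C)^{1/p}\big).$$
Since $ds=Cp\,r^{-1}\log^{p-1}(2r)\,dr$, the hypothesis implies that $1/\Phi$ is integrable at infinity. Theorem \ref{t2-1}(1) applies.

(2) By \eqref{exit}, the hypothesis of Theorem \ref{t2-1}(2) holds. Combine its conclusion with the upper bounds for $\phi_1$ in Theorem \ref{thm1}(1) and (3).
\end{proof}

\begin{proof}[Proof of Example $\ref{ex1}$]
Assumption {\bf (A2)} holds by \cite[Theorem 1.1]{KRS}, while {\bf (A3)} and {\bf (A4)} hold by Proposition \ref{p1-1}. All the assertions follow from Theorem \ref{thm2}, except the case $p=1$ of (2). For that case take $A=I$. Every $x$ is then joined to $0$ by an admissible polygon with $d$ sides in $B(0,C|x|+2)$. So $\ell(x)\le C\log(2+|x|)$ by \eqref{poly}, and the proof of Theorem \ref{thm2}(1) applies with $p=1$.
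\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm3}$]
Let $d=2$, $x\ne y$ and $\mu\ge1$. Choose a continuous function $f$ with $\mathbf 1_{B(y,1/2)}\le f\le\mathbf 1_{B(y,1)}$, and put
$$h(w)=\Ee^w\int_0^\infty e^{-\mu t}f(X_t)\,dt.$$
This function is bounded and continuous, and $e^{-\mu t}h(X_t)$ is a supermartingale. By \eqref{exit}, $h\ge c/\mu$ on $B(y,1/4)$. Apply Proposition \ref{p3-4} and Lemma \ref{l3-2} with $U\equiv\mu$ and $R=4+3|x-y|$. We obtain $N_0$ such that
$$c(\mu R)^{-N_0}\le\mu h(x)\le\Pp^x\big(\sigma_{B(y,1)}\le1\big)+e^{-\mu}.$$
Take $\mu=R+\mu_0$, with $\mu_0$ so large that $e^{-\mu}\le\frac c2\mu^{-2N_0}$ for all $\mu\ge\mu_0$. This proves the first assertion.

For $A=A_p$, let $\psi$ be as in Proposition \ref{p3-6}. Then $e^{-Ct}\psi(X_t)$ is a supermartingale, and $\psi=1$ on $\overline{B(0,1)}$. Hence $\Pp^x(\sigma_{B(0,1)}\le1)\le e^C\psi(x)$, which proves the second assertion.
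\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm4}$]
(1) \emph{Lower bound.} Let $R=|x|$ be large, and set
$$s=\begin{cases}\varepsilon_0R,&\gamma\le1,\\ \log^{1/\gamma}(e+R),&1<\gamma<\infty,\\ 1/\Lambda,&\gamma=\infty.\end{cases}$$
Then $1/\Lambda\le s\le\varepsilon_0R$. By \eqref{angle}, there is an admissible step $x'=x+ua_i(x)$ of length $s$ with
$$|x'|^2\le R^2-2\varepsilon_0Rs+s^2,\qquad\text{so that}\qquad|x'|\le R-\varepsilon_0s/2.$$
Here $|u|\le\Lambda s$. Use Lemma \ref{l3-1} with $y=x$, $z=uv_i$ and the fixed radius $\delta=\varepsilon_0/(8K\Lambda)$, for which $K(1+|u|)\delta\le\varepsilon_0s/4$. Write $M(R)=\sup_{|y|\le R}\ell(y)$ and $R'=R-\varepsilon_0s/4$. By {\bf (A1)} and {\bf (A5)},
$$\ell(x)\le M(R')+C\log R+Cs^\gamma,$$
where the last term is absent if $\gamma=\infty$.

If $\gamma\le1$, then $\rho_\gamma(R)-\rho_\gamma(R')=cR^\gamma$. If $\gamma>1$, then
$$\rho_\gamma(R)-\rho_\gamma(R')\ge(R-R')\log^{1-1/\gamma}(e+R)\ge c\log R.$$
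In both cases, for $|x|\ge R_0$,
$$\ell(x)\le M(R')+C\big(\rho_\gamma(|x|)-\rho_\gamma(R')\big).$$
Since $R-R'\ge\varepsilon_0/(4\Lambda)$, induction on $R$ in increments of this size gives $M(R)\le M(R_0)+C\rho_\gamma(R)$.

(2) \emph{Upper bound.} Let $\psi(x)=\exp(-b\rho_\gamma(\la x\ra))$, with $b\in(0,1]$ small. If $\gamma\le1$, then $\log\psi$ has bounded first and second derivatives, and $\psi(x+\zeta)\le e^{b|\zeta|^\gamma}\psi(x)$. So \eqref{Lpsi} and {\bf (A5)} give $L\psi\le C\psi$.

Let $\gamma>1$. Put $\beta=1-1/\gamma$ and $q=2b\log^\beta(e+\la x\ra)$. On $[0,\la x\ra]$ we have $0\le b\rho_\gamma'\le q$, and $\rho_\gamma$ is increasing. Hence
$$\psi(x+\zeta)\le e^{q|\zeta|}\psi(x),\qquad\sup_{B(x,\Lambda)}|\nabla^2\psi|\le C(1+q^2)e^{\Lambda q}\psi(x).$$
For $\gamma<\infty$, Young's inequality gives $\Lambda q|z|\le c|z|^\gamma+Cq^{1/\beta}$, with $c$ as in {\bf (A5)}. For $\gamma=\infty$ the support of $\nu$ is bounded and $\beta=1$. In both cases \eqref{Lpsi} yields
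$$L\psi(x)\le C\exp\big(Cq^{1/\beta}\big)\psi(x),$$
with $C$ independent of $b$. For small $b$, the right side is at most $C\la x\ra^{\theta/2}\psi(x)$. Thus, for every $\gamma$, Proposition \ref{p2-2} gives $\phi_1\le C\psi$.

(3) We now know that $\ell(x)\asymp\rho_\gamma(|x|)$ for large $|x|$. If $\theta>\min(\gamma,1)$, then $\Phi(s)\ge s^{\theta'}$ for some $\theta'>1$ and all large $s$, so Theorem \ref{t2-1}(1) applies. If $\theta\le\min(\gamma,1)$, then $V^*/\ell$ is bounded at infinity, and \eqref{iu} fails by Theorem \ref{t2-1}(2).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition $\ref{p1-1}$]
Write
$$\nu(B)=\int_{S^{d-1}}\int_0^\infty\mathbf 1_B(s\xi)\,s^{-1-\alpha}\,ds\,\Sigma(d\xi),$$
where the spectral measure $\Sigma$ is finite and symmetric. The tail bound in {\bf (A3)} is immediate.

Regard $\Sigma$ as a measure on $\R^d$. By the differentiation theorem for Radon measures \cite[Theorem 2.12]{Ma}, the ratio $|B(v,\delta)|/\Sigma(B(v,\delta))$ has a finite limit as $\delta\to0$, for $\Sigma$-almost every $v$. Since $\Sigma$ is not carried by a hyperplane, we can choose linearly independent unit vectors $v_1,\dots,v_d$ among these points. Then $\Sigma(B(v_i,\delta))\ge c\delta^d$ for all $\delta\in(0,1]$.

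Let $u\ge0$. The ball $B(uv_i,\delta)$ contains every point $s\xi$ with $u<s<u+\delta/2$, $\xi\in S^{d-1}$ and $|\xi-v_i|<\delta/(2+2u)$. Therefore
$$\nu\big(B(uv_i,\delta)\big)\ge c\,\delta(1+u)^{-1-\alpha}\Big(\frac\delta{1+u}\Big)^d\ge c\Big(\frac\delta{1+u}\Big)^{d+1+\alpha}.$$
Negative $u$ are covered by symmetry, and {\bf (A3)} follows.

Finally, if $\Sigma$ has finite support, choose a unit vector $\xi_0$ which is orthogonal to none of its points. Then {\bf (A4)} holds.
\end{proof}

\end{document}
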